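\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\CX}{\mathcal{C}(X)}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\dr}{\operatorname{dr}}

\newcounter{item}[section]
\renewcommand{\theitem}{\arabic{section}.\arabic{item}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{item}\theitem\ }
\newcommand{\en}{\par}
\newenvironment{ntheorem}{\noindent{\sc Theorem:} \itshape}{\par}
\newenvironment{nprop}{\noindent{\sc Proposition:} \itshape}{\par}
\newenvironment{ndefn}{\noindent{\sc Definition:} \itshape}{\par}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}}{\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title[Minimal dynamics and decomposition rank]{{\sc Minimal dynamics and decomposition rank:\\ a short route to $\mathrm{K}$-theoretic rigidity}}
\author{Claude}
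\date{Autonomous unpublished manuscript}

\setcounter{section}{-1}

\begin{abstract}
We show by an elementary construction that the crossed product of a minimal homeomorphism of an infinite compact metrizable space $X$ has decomposition rank at most $2\dim X+1$. The construction uses a partition of unity and rotations of $2\times 2$ matrices. The three theorems of Toms and Winter for finite-dimensional $X$ follow at once: finite nuclear dimension, absorption of the Jiang--Su algebra, and classification by ordered $\mathrm{K}$-theory when projections separate traces. We need neither orbit-breaking subalgebras nor any classification theory beyond the part that Toms and Winter themselves used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Minimal homeomorphisms have long served as a test for the classification of simple nuclear $\Cs$-algebras. Putnam's analysis of Cantor systems \cite{put1,put2} and the work of Elliott and Evans on irrational rotations \cite{ee} showed that the resulting crossed products can be far more rigid than their definition suggests. The subject of this article is the following general form of that rigidity, conjectured by Elliott and proved by Toms and Winter \cite{tw}. As usual, the ordered $\mathrm{K}$-theory of a unital algebra is understood to include the class of the unit.

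\bn\label{main}
\begin{ntheorem}
For $i=1,2$, let $\alpha_i$ be a minimal homeomorphism of an infinite compact metrizable space $X_i$ of finite covering dimension, and suppose that projections separate traces on $A_i=\mathcal{C}(X_i)\rtimes_{\alpha_i}\mathbb{Z}$. Then every graded ordered isomorphism $\mathrm{K}_*(A_1)\to\mathrm{K}_*(A_2)$ is induced by a $*$-isomorphism $A_1\to A_2$.
\end{ntheorem}
\en

\smallskip
The proof in \cite{tw} has two parts, both based on the subalgebras obtained by breaking one or two orbits. One part compares the $\mathrm{K}$-theory and traces of such a subalgebra with those of the crossed product, and transfers a tracial approximation property from the former to the latter, following Lin and Phillips \cite{lp} and Strung and Winter \cite{sw}. The other glues together approximately central copies of the Jiang--Su algebra $\Zh$, coming from three such subalgebras, to obtain the next result.

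\bn\label{zstab}
\begin{ntheorem}
If $\alpha$ is a minimal homeomorphism of an infinite compact metrizable space $X$ of finite covering dimension, then $\CX\rtimes_\alpha\mathbb{Z}$ is $\Zh$-stable.
\end{ntheorem}
\en

\smallskip
Toms and Winter also bounded the nuclear dimension by $2\dim X+1$. There are now several other proofs of finite nuclear dimension \cite{hwz,sz,gwy} and of $\Zh$-stability \cite{en,kerr}; see \cite{gar} for a survey. Each leaves a substantial step on the way to Theorem~\ref{main}. One must return to orbit breaking, or combine the criterion of \cite{wcross} with an AF-embedding theorem, or invoke the general classification theorem \cite{egln,tww,cetww,cgstw}.

That step disappears if one controls the decomposition rank in place of the nuclear dimension. Indeed, Theorems~\ref{main} and~\ref{zstab} then follow from the abstract results of \cite{wz-stab}, just as Winter observed there for uniquely ergodic diffeomorphisms. All of our work goes into the following estimate, which we prove from scratch.

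\bn\label{dr}
\begin{ntheorem}
If $\alpha$ is a minimal homeomorphism of an infinite compact metrizable space $X$ of finite covering dimension, then
\[
\dim_{\mathrm{nuc}}(\CX\rtimes_\alpha\mathbb{Z})\le \dr(\CX\rtimes_\alpha\mathbb{Z})\le 2\dim X+1.
\]
\end{ntheorem}
\en

What is new here is the proof: the decomposition rank is known to be at most one, as a consequence of Theorem~\ref{zstab} and \cite{tww,cetww}. For diffeomorphisms, finiteness was first obtained from the long inductive limit construction of Q.~Lin and Phillips \cite{qlp} together with \cite{wsub}. The closest general result is due to Elliott, Niu, Santiago and Tikuisis \cite{enst}. They apply Berg's technique to an orbit-breaking subalgebra to show that the crossed product becomes locally subhomogeneous after tensoring with a UHF algebra, and combine this with their bound for $\Zh$-stable locally subhomogeneous algebras.

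Our argument starts, as in \cite{tw}, from an almost invariant function $h$ such that $h$ and $1-h$ each vanish on an open set. The support of $h$ cuts the orbits into finite segments, an idea that goes back to \cite{put1} and is also the basis of \cite{gwy}. Compressing to such segments factors $a\mapsto ha$ approximately through matrix algebras, and likewise $a\mapsto(1-h)a$. This bounds the nuclear dimension, but the sum of the two return maps can have norm two. To make it contractive we move the weight $h$ into the return map. This preserves order zero if $h$ is central in the finite-dimensional algebra, and we arrange centrality, up to a small error, by splicing each rise of $h$ along a segment to a fall at the same height. The splicing is Berg's technique \cite{berg}, which was applied to minimal systems in \cite{put2,lp,enst}. In those papers it takes place inside the crossed product or its UHF stabilization, and requires suitable projections there. We perform it on a single orbit, where the projections are coordinate projections and no continuity is required.

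Section~1 fixes notation. Section~2 constructs towers, Section~3 carries out the splicing, and Section~4 proves Theorem~\ref{dr}. Section~5 deduces Theorems~\ref{zstab} and~\ref{main} from four general theorems on simple $\Cs$-algebras. None of the four involves dynamics, and all four are also used in \cite{tw}.

\section{Preliminaries}

\bn\label{dr-def}
We abbreviate completely positive to c.p., and completely positive contractive to c.p.c. A c.p.\ map has \emph{order zero} if it preserves orthogonality of positive elements.

\smallskip
\begin{ndefn}
{\rm\cite{kw}} A $\Cs$-algebra $A$ satisfies $\dr A\le n$ if, for each finite $\Fh\subset A$ and $\epsilon>0$, there are a finite-dimensional $\Cs$-algebra $F=F^{(0)}\oplus\dots\oplus F^{(n)}$ and c.p.c.\ maps $\psi:A\to F$, $\varphi:F\to A$ such that each $\varphi|_{F^{(i)}}$ has order zero and $\|\varphi\psi(a)-a\|<\epsilon$ for $a\in\Fh$.
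\end{ndefn}

\smallskip
Nuclear dimension \cite{wz} is defined in the same way, except that only the restrictions $\varphi|_{F^{(i)}}$, and not $\varphi$ itself, must be contractive. Hence $\dim_{\mathrm{nuc}}A\le\dr A$.
\en

\bn\label{setup}
Until the end of Section~4, $X$ and $\alpha$ are as in Theorem~\ref{dr}, $d=\dim X$, and $A=\CX\rtimes_\alpha\mathbb{Z}$, with canonical unitary $u$ satisfying $ufu^*=f\circ\alpha^{-1}$. A \emph{monomial} is an element $fu^k$ with $k\in\mathbb{Z}$, $f\in\CX$ and $\|f\|\le1$. The monomials span a dense subspace of $A$.

Minimality enters in two ways. There are no periodic points, so any given finite number of translates of a sufficiently small neighbourhood of a point are pairwise disjoint. Also, finitely many translates of a nonempty open set $U$ cover $X$, so there is $L$ such that any $L$ consecutive points of an orbit include a point of $U$.
\en

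\bn\label{maps}
Let $(\xi_n)$ be the standard basis of $\ell^2(\mathbb{Z})$. Each $x\in X$ gives a representation of $A$,
\[
\pi_x(f)\xi_n=f(\alpha^nx)\xi_n,\qquad \pi_x(u)\xi_n=\xi_{n+1}.
\]
For a finite interval $J\subset\mathbb{Z}$, put $M_J=B(\ell^2(J))$, with matrix units $e_{ij}$. Compressing $\pi_x$ to $\ell^2(J)$ gives a unital c.p.\ map $\rho_{x,J}:A\to M_J$, and $\rho_{x,J}(fa)=\rho_{x,J}(f)\rho_{x,J}(a)$ for $f\in\CX$, $a\in A$.

In the other direction, let $g\in\CX$ be a positive contraction whose translates $g\circ\alpha^{-j}$, $j\in J$, are pairwise orthogonal. We call these translates the \emph{levels} of a tower. Then $f\otimes e_{ij}\mapsto u^ifu^{-j}$ is a $*$-homomorphism $\Cs(g)\otimes M_J\to A$, so
\[
\theta_{g,J}:M_J\to A,\qquad e_{ij}\mapsto u^igu^{-j}=(g\circ\alpha^{-i})u^{i-j}=u^{i-j}(g\circ\alpha^{-j}),
\]
is a c.p.c.\ order zero map. Two towers whose levels are all mutually orthogonal give maps with orthogonal ranges. From the definitions,
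\begin{equation}\label{composite}
\theta_{g,J}\,\rho_{x,J}(fu^k)=\sum_{j\in J\cap(J+k)}f(\alpha^jx)\,(g\circ\alpha^{-j})\,u^k.
\end{equation}
\en

\bn\label{slow}
The following function is essentially the one used in \cite[Section~3]{tw}.

\smallskip
\begin{nprop}
For every $\delta>0$ there is a continuous $h:X\to[0,1]$ such that $\|h\circ\alpha-h\|\le\delta$ and each of $h$ and $1-h$ vanishes on a nonempty open set.
\end{nprop}

\begin{nproof}
Take an integer $n\ge1/\delta$ and a nonempty open $U$ whose translates $\alpha^j(U)$, $|j|\le n$, are pairwise disjoint. Let $g:X\to[0,1]$ be continuous, supported in $U$, and equal to $1$ on a nonempty open set $V$. The function
\[
h=\sum_{|j|\le n}(1-|j|/n)\,g\circ\alpha^{-j}
\]
is $1$ on $V$ and $0$ on $\alpha^n(U)$. The difference $h\circ\alpha-h$ is a combination of the orthogonal functions $g\circ\alpha^{-j}$, $-n\le j<n$, with coefficients $\pm1/n$.
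\end{nproof}
\en

\section{Towers}

\noindent
Given a continuous $h:X\to[0,1]$, an \emph{$h$-segment} is a pair $(x,J)$, where $x\in X$ and $J\subset\mathbb{Z}$ is a nonempty finite interval such that $h(\alpha^jx)=0$ for the two integers $j$ adjacent to $J$.

We use two classical facts about a compact metrizable space $Y$. If $Y$ is a countable union of closed subsets of dimension at most $d$, then $\dim Y\le d$ (the countable sum theorem, see \cite{eng}). If $\dim Y\le d$, then every open cover has a finite open refinement which is a union of $d+1$ families of pairwise disjoint sets (see \cite[Section~1]{kw}).

\bn\label{towers}
\begin{nprop}
Let $h:X\to[0,1]$ be continuous and vanish on a nonempty open set. Let $\Gh\subset\CX$ be finite and $\epsilon>0$. Then there are a finite set $\Lambda=\Lambda_0\sqcup\dots\sqcup\Lambda_d$ and, for each $\lambda\in\Lambda$, an $h$-segment $(x_\lambda,J_\lambda)$ and a positive contraction $g_\lambda\in\CX$, such that
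\begin{enumerate}
\item[(i)] for each $i$, the functions $g_\lambda\circ\alpha^{-j}$, $\lambda\in\Lambda_i$, $j\in J_\lambda$, are pairwise orthogonal;
\item[(ii)] for each $f\in\Gh$,
\[
\Big\|\,hf-\sum_{\lambda\in\Lambda}\sum_{j\in J_\lambda}(hf)(\alpha^jx_\lambda)\,g_\lambda\circ\alpha^{-j}\Big\|\le\epsilon.
\]
\end{enumerate}
\end{nprop}

\begin{nproof}
Let $K$ be the closed support of $h$. Call $x$ and $\alpha^nx$ equivalent if the whole piece of orbit between them, ends included, lies in $K$. Since $K\neq X$, the lengths of such pieces are bounded. So this is a closed equivalence relation on $K$, and the quotient $Y$ is compact and metrizable. Write $q:K\to Y$ for the quotient map.

Each class has the form $\{x,\alpha x,\dots,\alpha^{n_x}x\}$ for a unique $x\in K'=K\setminus\alpha(K)$. The set $K'$ is open in $K$, hence a countable union of compact sets. Each of these is mapped homeomorphically by $q$, and their images cover $Y$. Thus $\dim Y\le d$.

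For $x\in K'$, choose an open neighbourhood $V_x$ of $x$ in $X$ so small that
\begin{enumerate}
\item[(a)] the sets $\alpha^j(V_x)$, $0\le j\le n_x$, are pairwise disjoint, and for $f\in\Gh$ the function $hf$ varies by at most $\epsilon$ on each of them;
\item[(b)] $\alpha^{-1}(V_x)$ and $\alpha^{n_x+1}(V_x)$ do not meet $K$;
\item[(c)] $\alpha^j(V_x)\subset K$ whenever $0\le j\le n_x$ and $h(\alpha^jx)>0$.
\end{enumerate}
By (b), the relatively open set $O_x=K\cap\bigcup_{j=0}^{n_x}\alpha^j(V_x)$ is a union of classes, so the sets $q(O_x)$ form an open cover of $Y$. Refine it into $d+1$ disjoint families, take a subordinate partition of unity, and pull back to $K$. We obtain a finite partition of unity $(p_\omega)$ on $K$, indexed by $\Omega_0\sqcup\dots\sqcup\Omega_d$, and points $x_\omega\in K'$. Each $p_\omega$ is constant on classes and has compact support in $O_{x_\omega}$, and the functions indexed by any one $\Omega_i$ are pairwise orthogonal.

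For $0\le j\le n_{x_\omega}$, let $p_{\omega,j}$ equal $p_\omega$ on $K\cap\alpha^j(V_{x_\omega})$ and zero elsewhere. By (a), these functions again form a continuous partition of unity on $K$. If $h(\alpha^jx_\omega)>0$, then by (c) the function $p_{\omega,j}$ is continuous on all of $X$, being compactly supported in the open set $\alpha^j(V_{x_\omega})\subset K$. If this holds for both $j$ and $j+1$, then $p_{\omega,j+1}=p_{\omega,j}\circ\alpha^{-1}$, because $p_\omega$ is constant on classes.

Let $\Lambda_i$ consist of the pairs $\lambda=(\omega,J)$ with $\omega\in\Omega_i$ and $J$ a maximal interval in $\{0\le j\le n_{x_\omega}: h(\alpha^jx_\omega)>0\}$. Put $x_\lambda=x_\omega$, $J_\lambda=J$ and $g_\lambda=p_{\omega,j}\circ\alpha^j$, which does not depend on $j\in J$. Then $(x_\lambda,J_\lambda)$ is an $h$-segment and $g_\lambda\circ\alpha^{-j}=p_{\omega,j}$, which gives (i). The double sum in (ii) vanishes off $K$, as does $hf$. On $K$ it equals $\sum_{\omega,j}(hf)(\alpha^jx_\omega)\,p_{\omega,j}$, since the additional terms have coefficient zero. By (a), this is within $\epsilon$ of $hf$.
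\end{nproof}
\en

\section{Berg's technique}

\noindent
We now work on one orbit segment. We replace $h$ by a step function, and rewire the shift so that it preserves the heights of the steps. Recurrence makes the rewired shift close to a unitary conjugate of the original one, through a unitary that almost commutes with the given functions.

\bn\label{berg}
\begin{nprop}
Let $\Fh$ be a finite set of monomials and $\epsilon>0$. There is $\delta>0$ with the following property. If $h:X\to[0,1]$ is continuous with $\|h\circ\alpha-h\|\le\delta$, and $(x,J)$ is an $h$-segment, then there is a positive contraction $H\in M_J$ such that
\begin{enumerate}
\item[(i)] $\|H-\rho_{x,J}(h)\|\le\epsilon$;
\item[(ii)] for each $a\in\Fh$, some element of $M_J$ commuting with $H$ is within $\epsilon$ of $\rho_{x,J}(a)$.
\end{enumerate}
\end{nprop}

\begin{nproof}
Choose an integer $m$ with $\pi(1+|k|)/m\le\epsilon$ for all $fu^k\in\Fh$. Choose a nonempty open $U$ such that $U,\alpha(U),\dots,\alpha^m(U)$ are pairwise disjoint and each coefficient $f$ varies by at most $1/m$ on each of these sets. Take $L$ for $U$ as in \ref{setup}, and put $\delta=1/(2mL)$.

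Let $h$, $x$ and $J$ be given. Call $c\in\mathbb{Z}$ a \emph{return} if $\alpha^cx\in U$. Consecutive returns are more than $m$ and at most $L$ apart; in particular $m<L$. Put $w(n)=h(\alpha^nx)$ for $n\in J$ and $w(n)=0$ otherwise. Since $(x,J)$ is an $h$-segment, $|w(n+1)-w(n)|\le\delta$ for all $n$. We identify bounded functions on $\mathbb{Z}$ with diagonal operators.

\smallskip\noindent
{\sc Step I: the step function.} Define $s(n)=\lfloor m\,w(c)\rfloor/m$, where $c$ is the last return with $c\le n$. Then $\|s-w\|\le2/m$. Call $c$ a \emph{jump} if $s(c)\ne s(c-1)$. Every jump is a return, and has size exactly $1/m$ because $L\delta<1/m$. In particular the \emph{windows} $[c,c+m]$ at the jumps are pairwise disjoint, and $s$ is constant on each.

If $s(c)>0$ at a return $c$, then $w(c)\ge1/m$, so $w>0$ on $[c,c+2L)$, and this interval lies in $J$. Hence $s$ vanishes outside $J$. All windows lie in $J$ too, since $s$ is positive either at a given jump or at the preceding return.

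As $s$ begins and ends at zero, it goes up from $(l-1)/m$ to $l/m$ exactly as often as it goes down from $l/m$ to $(l-1)/m$. So we may arrange the jumps in pairs $\{c,c'\}$ with
\[
s(c')=s(c-1),\qquad s(c)=s(c'-1).
\]
Let $S=\pi_x(u)$ be the shift. Define a permutation unitary $T$ by $T\xi_{c-1}=\xi_{c'}$ for each jump $c$ with partner $c'$, and $T\xi_n=\xi_{n+1}$ for all other $n$. By the choice of pairs, $T$ commutes with $s$.

\smallskip\noindent
{\sc Step II: the rotation.} Choose unitaries $R_0,\dots,R_m\in M_2$ with
\[
R_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R_m=1,\qquad \|R_{j+1}-R_j\|\le\pi/m,
\]
by moving the eigenvalue $-1$ of $R_0$ along a half circle. For each pair $\{c,c'\}$ and $0\le j\le m$, let $W$ act by $R_j$ on the plane with basis $\xi_{c+j},\xi_{c'+j}$, and let $W$ fix all other basis vectors. The planes are mutually orthogonal, so $W$ is a unitary, and it preserves $\ell^2(J)$.

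On each plane, the two diagonal entries of $s$ differ by $1/m$. Those of $\pi_x(f)$, for $fu^k\in\Fh$, differ by at most $1/m$, since $\alpha^{c+j}x$ and $\alpha^{c'+j}x$ both lie in $\alpha^j(U)$. So both operators are within $1/(2m)$ of a scalar on each plane, whence
\begin{equation}\label{diag}
\|WsW^*-s\|\le1/m,\qquad \|W\pi_x(f)W^*-\pi_x(f)\|\le1/m.
\end{equation}

Next consider $SW-WT$. For $0\le j<m$ it maps the $j$th plane of a pair to the $(j+1)$st, with matrix $R_j-R_{j+1}$. It annihilates every basis vector $\xi_n$ outside the planes with $0\le j<m$. Indeed, $W\xi_n=\xi_n$ for such $n$. If $n+1$ is a jump $c$, then $WT\xi_n=W\xi_{c'}=\xi_c=S\xi_n$; otherwise $T\xi_n=\xi_{n+1}$ is also fixed by $W$. Therefore
\begin{equation}\label{shift}
\|S-WTW^*\|\le\pi/m.
\end{equation}

\smallskip\noindent
{\sc Step III: conclusion.} Put $H=WsW^*$. This is a positive contraction supported on $\ell^2(J)$, and $\|H-w\|\le3/m\le\epsilon$, which is (i). For $a=fu^k\in\Fh$, the operator $W\pi_x(f)T^kW^*$ commutes with $H$. By \eqref{diag} and \eqref{shift} it is within $(1+\pi|k|)/m\le\epsilon$ of $\pi_x(a)$. Its compression to $\ell^2(J)$ still commutes with $H$, and (ii) follows.
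\end{nproof}
\en

\section{Decomposition rank}

\bn
We can now prove Theorem~\ref{dr}.

\begin{nproof}
It suffices to verify Definition~\ref{dr-def}, with $n=2d+1$, for a finite set $\Fh$ of monomials containing $1$. Let $\epsilon>0$. Take $\delta$ from Proposition~\ref{berg}, so small that also $|k|\delta\le\epsilon$ for all $fu^k\in\Fh$, and take $h$ from Proposition~\ref{slow}.

Apply Proposition~\ref{towers} to $h$, $\epsilon$ and the coefficients of the monomials in $\Fh$. In the notation of \ref{maps}, put
\[
M=\bigoplus_{\lambda}M_{J_\lambda},\qquad
\rho=\bigoplus_\lambda\rho_{x_\lambda,J_\lambda}:A\to M,\qquad
\theta=\sum_\lambda\theta_{g_\lambda,J_\lambda}:M\to A.
\]
By \ref{towers}(i), $\theta$ is c.p.c.\ of order zero on each of the $d+1$ ideals $\bigoplus_{\lambda\in\Lambda_i}M_{J_\lambda}$. In particular $\|\theta\|\le d+1$.

Let $a=fu^k\in\Fh$. By \eqref{composite}, $\theta\rho(ha)u^{-k}$ is the double sum in \ref{towers}(ii) without the terms for which $j-k\notin J_\lambda$. Such a $j$ is within $|k|$ of an integer adjacent to $J_\lambda$, so $h(\alpha^jx_\lambda)\le|k|\delta\le\epsilon$. By \ref{towers}(i), the sum of the missing terms has norm at most $(d+1)\epsilon$. Hence
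\begin{equation}\label{first}
\|\theta\rho(ha)-ha\|\le(d+2)\epsilon.
\end{equation}

Apply Proposition~\ref{berg} to each segment $(x_\lambda,J_\lambda)$, and let $H\in M$ be the direct sum of the resulting matrices. Let $F_0$ be the commutant of $H$ in $M$, and let $E:M\to F_0$ be the conditional expectation given by compressing to the eigenspaces of $H$. Define
\[
\psi_0=E\circ\rho:A\to F_0,\qquad \varphi_0:F_0\to A,\quad \varphi_0(b)=\theta(Hb).
\]
The map $\psi_0$ is unital and c.p. Since $H$ is central in $F_0$, multiplication by $H$ is a c.p.c.\ order zero map on $F_0$. So $\varphi_0$ is c.p., and has order zero on each of the $d+1$ ideals $F_0\cap\bigoplus_{\lambda\in\Lambda_i}M_{J_\lambda}$, whose direct sum is $F_0$.

For $a\in\Fh$, the element $\rho(a)$ is within $\epsilon$ of $F_0$, so $\|\psi_0(a)-\rho(a)\|\le2\epsilon$. Since $\|H-\rho(h)\|\le\epsilon$ and $\rho(h)\rho(a)=\rho(ha)$, we get $\|H\psi_0(a)-\rho(ha)\|\le3\epsilon$. With \eqref{first}, this yields
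\[
\|\varphi_0\psi_0(a)-ha\|\le3(d+1)\epsilon+(d+2)\epsilon=(4d+5)\epsilon.
\]

The same construction for $1-h$ gives $(F_1,\psi_1,\varphi_1)$. Put $F=F_0\oplus F_1$, $\psi=\psi_0\oplus\psi_1$ and $\varphi=\varphi_0+\varphi_1$. Then $F$ is the direct sum of $2d+2$ ideals on which $\varphi$ has order zero, and
\[
\|\varphi\psi(a)-a\|\le\eta:=(8d+10)\epsilon\qquad(a\in\Fh).
\]
Finally, $\psi$ is unital and $1\in\Fh$, so $\|\varphi\|=\|\varphi\psi(1)\|\le1+\eta$. Thus $\varphi/(1+\eta)$ is contractive, and together with $\psi$ it approximates $\Fh$ to within $2\eta$. As $\epsilon$ was arbitrary, $\dr A\le2d+1$.
\end{nproof}
\en

\section{$\Zh$-stability and classification by $\mathrm{K}$-theory}

\bn\label{abstract}
The remaining deduction is the one by which Winter classified algebras of finite decomposition rank whose projections separate traces \cite[Section~5]{wz-stab}. We spell it out to show exactly what is quoted.

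\smallskip
\begin{ntheorem}
Let $B$, $B_1$, $B_2$ be separable, simple, unital, nuclear, infinite-dimensional $\Cs$-algebras.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem~5.1]{wz-stab}} If $\dr B<\infty$, then $B$ is $\Zh$-stable.
\item[(ii)] {\rm\cite[Theorem~7.2]{ror}, with \cite{haa}} If $B$ is stably finite, $\mathfrak{U}$ is an infinite-dimensional UHF algebra, and projections separate traces on $\mathfrak{U}\otimes B$, then $\mathfrak{U}\otimes B$ has real rank zero.
\item[(iii)] {\rm\cite[Theorem~4.1]{wrr0}} If $B$ is $\Zh$-stable, has real rank zero, and $\dr B<\infty$, then $B$ has tracial rank zero.
\item[(iv)] {\rm\cite[Theorem~7.1]{wloc}, \cite[Section~5]{ln}} Suppose that $B_1$ and $B_2$ are $\Zh$-stable and satisfy the UCT, and that $\mathfrak{U}\otimes B_1$ and $\mathfrak{U}\otimes B_2$ have tracial rank zero for every UHF algebra $\mathfrak{U}$ of infinite type. Then every graded ordered isomorphism $\mathrm{K}_*(B_1)\to\mathrm{K}_*(B_2)$ preserving the class of the unit is induced by a $*$-isomorphism.
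\end{enumerate}
\end{ntheorem}
\en

\bn
We conclude with the proof of Theorems~\ref{zstab} and~\ref{main}.

\begin{nproof}
The crossed product $A=\CX\rtimes_\alpha\mathbb{Z}$ is separable, unital, nuclear and infinite-dimensional, and it satisfies the UCT \cite{rs}. It is simple because the action is free and minimal, and stably finite because an invariant probability measure gives a faithful trace. By Theorem~\ref{dr} and \ref{abstract}(i), $A$ is $\Zh$-stable. This is Theorem~\ref{zstab}.

Suppose now that projections separate traces on $A$, and let $\mathfrak{U}$ be a UHF algebra of infinite type. Every trace on $\mathfrak{U}\otimes A$ is the product of the unique trace on $\mathfrak{U}$ with a trace on $A$. So projections separate traces on $\mathfrak{U}\otimes A$, and this algebra has real rank zero by \ref{abstract}(ii). It is $\Zh$-stable because $A$ is. It has finite decomposition rank, since decomposition rank does not increase on passing to matrix algebras or inductive limits \cite{kw}. By \ref{abstract}(iii), it has tracial rank zero. Hence \ref{abstract}(iv) applies to the algebras $A_1$ and $A_2$ of Theorem~\ref{main}.
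\end{nproof}
\en

\end{document}
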